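\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mytheorem}{Theorem}
\renewcommand{\themytheorem}{\Alph{mytheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CA}{\mathcal{C}_{\mathcal{A}}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\sem}{\setminus}
\DeclareMathOperator{\tr}{tr}
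\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[A short proof of a Brunn--Minkowski inequality]
{A short proof of the Brunn--Minkowski inequality for the
$\mathcal{A}$-harmonic Green's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $2\le n\le p<\infty$, and let $\nabla\cdot\A(\nabla u)=0$ be a
homogeneous equation of $p$-Laplace type. The constant term at infinity of
the Green's function of $\Rn\sem E$ defines a capacity of the compact convex
set $E$. Akman, Lewis, Saari, and Vogel proved a Brunn--Minkowski inequality
for this capacity and, under two further hypotheses on $\A$, showed that
equality forces homothety. We give a short proof of their theorem, including
the construction of the fundamental solution and of the Green's function.
It treats $p=n$ and $p>n$ together, and it shows that one of the two
hypotheses, that $\A$ be a gradient, is unnecessary.
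\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For convex bodies $E_1,E_2\subset\Rn$ and $0<\la<1$, volume satisfies the
Brunn--Minkowski inequality
\[
\mathrm{Vol}(\la E_1+(1-\la)E_2)^{1/n}\ge
\la\,\mathrm{Vol}(E_1)^{1/n}+(1-\la)\,\mathrm{Vol}(E_2)^{1/n},
\]
and the two sides agree only for homothetic bodies; see the survey
\cite{Ga}. Borell \cite{B1} found the analogue for Newtonian capacity, and
Caffarelli, Jerison, and Lieb \cite{CJL} settled its equality case.
Colesanti and Salani \cite{CS} treated $p$-capacity for $1<p<n$. In the same
range, Akman, Gong, Hineman, Lewis, and Vogel \cite{AGHLV} replaced the
$p$-Laplacian by a general homogeneous operator $\nabla\cdot\A(\nabla u)$.

For $p\ge n$ the variational $p$-capacity of a compact set is zero, and one
works instead with the Green's function with pole at infinity. This was done
for the $n$-Laplacian by Borell \cite{B2} ($n=2$) and by Colesanti and Cuoghi
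\cite{CC} ($n>2$), and for general $\A$ and all $p\ge n$ by Akman, Lewis,
Saari, and Vogel \cite{ALSV}. Recently Akman \cite{A} removed the convexity
of the sets in the case of the $p$-Laplacian, using viscosity solutions, the
explicit radial fundamental solution, and analytic continuation. Clark and
Laugesen \cite{CL} adapted that approach to certain Riesz capacities. For
general $\A$ the fundamental solution is not explicit and solutions need not
be analytic, and the only earlier proof we know is the one in \cite{ALSV}.

Our purpose is to give a simpler proof of the Brunn--Minkowski theorem
\cite[Theorem~A]{ALSV}. Only classical results are quoted, and no lemma from
the papers above is used. We do not discuss the Minkowski problem, which
occupies the second part of \cite{ALSV}.

\section{Notation and statement of results}

Throughout, $2\le n\le p<\infty$ and $\xi=(p-n)/(p-1)\in[0,1)$. We write
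$\lan\cdot,\cdot\ran$ for the inner product, $B(y,r)$ for an open ball, $\Sn$
for the unit sphere, and $e_1=(1,0,\dots,0)$. Sums of sets are Minkowski
sums. The sets $E$ and $rE+z$, with $r>0$ and $z\in\Rn$, are called
\emph{homothetic}.

\begin{definition}
Let $\alpha>1$. The class $M_p(\alpha)$ consists of the maps $\A:\Rn\to\Rn$
that are $C^1$ off the origin and satisfy, for $\eta\ne0$, $v\in\Rn$, and
$t\ge0$,
\begin{align*}
(i)\quad&\lan D\A(\eta)v,v\ran\ge\alpha^{-1}|\eta|^{p-2}|v|^2
\quad\text{and}\quad
\textstyle\sum_i|\nabla\A_i(\eta)|\le\alpha|\eta|^{p-2},\\
(ii)\quad&\A(t\eta)=t^{p-1}\A(\eta).
\end{align*}
\end{definition}

We fix $\A\in M_p(\alpha)$. Since $p\ge2$, there is
$c_0=c_0(n,p,\alpha)>0$ with
\begin{equation}\label{mono}
\lan\A(\eta)-\A(\eta'),\eta-\eta'\ran\ge c_0|\eta-\eta'|^p
\quad\text{for all }\eta,\eta'\in\Rn.
\end{equation}

\begin{definition}
A continuous $u\in W^{1,p}_{\rm loc}(D)$ is \emph{$\A$-harmonic} in the open
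set $D$ if $\int\lan\A(\nabla u),\nabla\varphi\ran\,dx=0$ for all
$\varphi\in C_0^\infty(D)$. It is a \emph{subsolution} if this integral is
nonpositive whenever $\varphi\ge0$.
\end{definition}

\begin{remark}
If $u$ is $\A$-harmonic, so is $x\mapsto su(rx+z)+t$ for $r,s>0$. The
function $-u$ solves the equation for $-\A(-\eta)$, which also lies in
$M_p(\alpha)$.
\end{remark}

The \emph{fundamental solution} is the function of the form
\begin{equation}\label{Fform}
F=\phi(\rho),\qquad
\phi(s)=\begin{cases}\gamma\log s&\text{if }p=n,\\
s^\xi&\text{if }p>n,\end{cases}
\end{equation}
with $\gamma>0$ and with $\rho$ continuous, positive off the origin, and
positively homogeneous of degree one, that is $\A$-harmonic in
$\Rn\sem\{0\}$ and is normalized by
\begin{equation}\label{Fnorm}
\int\lan\A(\nabla F),\nabla\varphi\ran\,dx=-\varphi(0)
\ \text{ for }\varphi\in C_0^\infty(\Rn),
\qquad F(e_1)=1\ \text{ if }p=n.
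\end{equation}
Call a nonempty compact convex set $E$ \emph{admissible} if $p>n$ or $E$ has
at least two points. Its \emph{Green's function} $G_E$ is the continuous
function on $\Rn$ that vanishes on $E$, is positive and $\A$-harmonic in
$\Rn\sem E$, and differs from $F$ by a bounded function near infinity. In
\S\ref{sec:F} and \S\ref{sec:G} we prove that $F$ and $G_E$ exist and are
unique, and that
\[
a(E)=\lim_{x\to\infty}\big(G_E(x)-F(x)\big)
\]
exists, with $a(E)\le0$ if $p>n$. These are the objects used in \cite{ALSV},
where the capacity is defined by
\[
\CA(E)=\begin{cases}e^{-a(E)/\gamma}&\text{if }p=n,\\
(-a(E))^{p-1}&\text{if }p>n.\end{cases}
\]

\begin{mytheorem}\label{thmA}
Let $\A\in M_p(\alpha)$, let $E_1,E_2$ be admissible, and let $0\le\la\le1$.
If $p=n$, then
\begin{equation}\label{BMn}
\CA(\la E_1+(1-\la)E_2)\ge\la\,\CA(E_1)+(1-\la)\,\CA(E_2).
\end{equation}
If $p>n$, then
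\begin{equation}\label{BMp}
\CA(\la E_1+(1-\la)E_2)^{\frac1{p-n}}\ge
\la\,\CA(E_1)^{\frac1{p-n}}+(1-\la)\,\CA(E_2)^{\frac1{p-n}}.
\end{equation}
Suppose in addition that $0<\la<1$, that each set has at least two points,
and that
\begin{equation}\label{Lip}
D\A\ \text{ is locally Lipschitz in }\Rn\sem\{0\}.
\end{equation}
Then equality in \eqref{BMn} or \eqref{BMp} implies that $E_1$ and $E_2$ are
homothetic.
\end{mytheorem}

By homogeneity, \eqref{Lip} is the first of the two hypotheses that
\cite[Theorem~A]{ALSV} makes in the equality case. The second,
$\A=\nabla f$, is not needed here. This answers part of a question raised in
\cite{ALSV}. We do not know whether \eqref{Lip} can be dropped as well.

Much of the plan is inherited. The maximum principle in \S\ref{sec:max} goes
back to Gabriel \cite{Gab} and Lewis \cite{L}. Its use for capacities and the
Hessian inequality in Lemma~\ref{contact} are Borell's \cite{B1,B2}. Smoothing
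$\A$ is done in \cite{AGHLV}, the Harnack argument in Lemma~\ref{green}
follows \cite{ALSV,A}, and \cite{A} shows that the comparison does not need
convex sets. In the equality case, finding a local homothety and then
continuing it is the strategy of \cite{CJL,CS,AGHLV,ALSV}. The
simplifications are these.
\begin{enumerate}
\item We obtain $F$ from one fixed point on the sphere, and $G_E$ as a
monotone limit. This replaces the separate asymptotic analyses for $p=n$ and
$p>n$ in \cite[\S\S4--5]{ALSV}. No estimates of Riesz measures and no decay
rates are needed.
\item One calculus lemma yields the inequality, the convexity of the
sublevel sets, and the identity needed in the equality case.
\item In the equality case, \cite{ALSV} computes $F$ explicitly, which is
where $\A=\nabla f$ enters. It then estimates second derivatives of $G_E-F$
to get positive curvature near infinity, and differentiates support
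functions. We need just one point of positive curvature, and Sard's theorem
supplies it.
\end{enumerate}

\section{Basic estimates for $\A$-harmonic functions}

Below, $C$ denotes a positive constant that may depend on $\A$ and on the
sets under discussion, and $\approx$ means comparability with such constants.
For $\eta\ne0$ let $\B(\eta)$ be the symmetric part of $D\A(\eta/|\eta|)$,
which is positive definite. Where $w$ is $C^2$ and $\nabla w\ne0$, we put
\[
\LL w=\tr\big(\B(\nabla w)D^2w\big),\quad\text{so that}\quad
\nabla\cdot\A(\nabla w)=|\nabla w|^{p-2}\LL w.
\]

\begin{lemma}\label{classical}
Let $D$ be open.
\begin{itemize}
\item[(a)] Let $D$ be bounded and $u,v\in C(\bar D)$, with $u$ a subsolution
and $v$ $\A$-harmonic in $D$. If $u\le v$ on $\partial D$, then $u\le v$
in $D$.
\item[(b)] If $D$ is connected, a nonconstant $\A$-harmonic function in $D$
attains neither its supremum nor its infimum.
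\item[(c)] If $u$ is $\A$-harmonic in $D$, then $\nabla u$ is locally
H\"older continuous, and $|\nabla u(y)|\le Cr^{-1}\osc_{B(y,r)}u$ when
$B(y,r)\subset D$. A locally bounded increasing limit of $\A$-harmonic
functions is $\A$-harmonic.
\item[(d)] Let $D$ be bounded, and suppose each point of $\partial D$ lies on
a nondegenerate segment in $\Rn\sem D$. For $g\in C^\infty(\Rn)$ there is an
$\A$-harmonic $u\in C(\bar D)$ with $u-g\in W_0^{1,p}(D)$ and $u=g$ on
$\partial D$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), test with $(u-v-\ep)^+$ and use \eqref{mono}. Harnack's inequality
\cite{S} gives (b), and the interior $C^{1,\sigma}$ estimates of \cite{T} give
(c). In (d), the Sobolev solution exists by the Browder--Minty theorem: a
continuous, bounded, monotone, coercive map from a separable reflexive space
to its dual is onto \cite[Chapter~2]{Li}. Continuity at the boundary follows
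from Morrey's embedding if $p>n$. If $p=n$ it follows from Wiener's
criterion, since a segment has positive $n$-capacity in a ball and this
capacity is scale invariant; see \cite[Chapter~4]{MZ} and
\cite[Chapter~6]{HKM}.
\end{proof}

\begin{lemma}\label{linear}
Let $u,v$ be $\A$-harmonic in a connected open set $D$.
\begin{itemize}
\item[(a)] If $z\in D$ lies on the boundary of a ball in which $u>u(z)$, or
of one in which $u<u(z)$, then $\nabla u(z)\ne0$.
\item[(b)] Let $u\ge v$. If $\tau\le|\nabla u|+|\nabla v|\le M\tau$ in
$B(y,4r)\subset D$ for some $\tau>0$, then
$\sup_{B(y,r)}(u-v)\le C(n,p,\alpha,M)\inf_{B(y,r)}(u-v)$. In particular, if
$\nabla v$ has no zeros, then $u>v$ in $D$ or $u\equiv v$.
\item[(c)] Assume \eqref{Lip}. Near a point where $\nabla u\ne0$, the
function $u$ is $C^2$ and $\LL u=0$. If $\nabla u$ and $\nabla v$ have no
zeros and $u=v$ on a nonempty open set, then $u\equiv v$.
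\end{itemize}
\end{lemma}

\begin{proof}
(a) This is Hopf's lemma. Shrink the ball to $B(y,r)\Subset D$. For large $k$
the function $e^{-k|x-y|^2}-e^{-kr^2}$ is a subsolution in $r/2<|x-y|<r$, for
every operator in $M_p(\alpha)$. So a small positive multiple of it lies below
$|u-u(z)|$ there.

(b) The difference $u-v$ is a weak solution of the linear equation
\begin{equation}\label{lineq}
\nabla\cdot\Big(\int_0^1D\A\big(s\nabla u+(1-s)\nabla v\big)\,ds\ \,
\nabla(u-v)\Big)=0.
\end{equation}
The size and the ellipticity of the matrix are both comparable to
$(|\nabla u|+|\nabla v|)^{p-2}$. Apply Harnack's inequality
\cite[Theorem~8.20]{GT}.

(c) Take $v=u(\cdot+h)$ in \eqref{lineq}. Near a noncritical point the
coefficients are elliptic and H\"older continuous, uniformly for small $h$.
The Schauder estimate \cite[Theorem~8.32]{GT} bounds the difference quotients
of $u$ in $C^{1,\sigma}$, so $u$ is $C^2$. Next, $d=u-v$ satisfies, locally,
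\[
\big|\tr(\B(\nabla u)D^2d)\big|
=\big|\tr\big((\B(\nabla v)-\B(\nabla u))D^2v\big)\big|\le C|\nabla d|.
\]
The matrix $\B(\nabla u)$ is real, symmetric, positive definite, and locally
Lipschitz. For such coefficients, the classical unique continuation theorem
\cite{AKS}, \cite[Theorem~17.2.6]{H} says that a solution of this
differential inequality in a connected open set vanishes identically if it
vanishes on a nonempty open subset.
\end{proof}

\begin{definition}
A \emph{ring} is a pair $(E,\Om)$, where $E$ is compact and has at least two
points, $\Om\supset E$ is bounded and open, and both sets are starshaped about
the origin. Its \emph{potential} is the continuous function on $\Rn$ that
equals $0$ on $E$, equals $1$ off $\Om$, and is $\A$-harmonic in $\Om\sem E$.
\end{definition}

The potential $u$ exists and is unique by Lemma~\ref{classical} (d) and (a).
Following a ray from the origin, we see that the boundary of each component of
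$\Om\sem E$ meets both $E$ and $\partial\Om$. Hence $0<u<1$ in $\Om\sem E$. If
$u'$ is the potential of a ring $(E',\Om')$, comparison in $\Om\sem E'$ gives
\begin{equation}\label{ringmono}
E\subset E',\ \ \Om\subset\Om'\quad\Longrightarrow\quad u'\le u.
\end{equation}
Applied to dilates of $(E,\Om)$, this shows that the sets $\{u\le t\}$ are
starshaped.

\section{Existence and uniqueness of a fundamental solution}\label{sec:F}

In \cite{ALSV}, which follows \cite{LN} for $p>n$, the function $F$ is a limit
of solutions in large balls. We separate variables instead. The logarithmic
substitution used below is familiar from work on $p$-harmonic functions in
cones \cite{PV}.

\begin{lemma}\label{fund}
There is exactly one $\A$-harmonic function $F$ in $\Rn\sem\{0\}$ satisfying
\eqref{Fform} and \eqref{Fnorm}. Moreover $|\nabla F(x)|\approx|x|^{\xi-1}$.
\end{lemma}

\begin{proof}
For functions of $\om\in\Sn$, let $\nabla$ denote the tangential gradient. Let
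$X$ be the space of functions in $W^{1,p}(\Sn)$ with mean zero, normed by
$\|\nabla b\|_p$. As $p>n-1$, it embeds compactly in $C(\Sn)$. Given
$\beta\in C(\Sn)$, the Browder--Minty theorem and \eqref{mono} provide a unique
$b=\mathcal T\beta\in X$ with
\begin{equation}\label{sphere}
\int_{\Sn}e^{(p-n)\beta}\lan\A(\om+\nabla b),\nabla\varphi\ran\,d\om=0
\quad\text{for all }\varphi\in W^{1,p}(\Sn).
\end{equation}
Subtracting two such equations and using \eqref{mono}, we see that
$\mathcal T:C(\Sn)\to X$ is continuous and is bounded on bounded sets. So
$\mathcal T$ is a compact map of $C(\Sn)$ into itself.

By Schaefer's theorem \cite[Theorem~11.3]{GT}, $\mathcal T$ has a fixed point
if the solutions of $\beta=s\mathcal T\beta$, $0\le s\le1$, form a bounded set.
For such a solution put $b=\mathcal T\beta$, and test \eqref{sphere} with
$\varphi=\int_0^be^{-(p-n)s\tau}d\tau$. The weight cancels, leaving
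$\int\lan\A(\om+\nabla b),\nabla b\ran\,d\om=0$. By \eqref{mono},
\[
c_0\|\nabla b\|_p^p\le-\int_{\Sn}\lan\A(\om),\nabla b\ran\,d\om
\le C\|\nabla b\|_p,
\]
which is the required bound. Thus \eqref{sphere} holds for some $\beta=b$.

Put $\rho(r\om)=re^{b(\om)}$, and let $F_0=\log\rho$ if $p=n$ and
$F_0=\rho^\xi/\xi$ if $p>n$. In both cases
$\nabla F_0=r^{\xi-1}e^{\xi b}(\om+\nabla b)$, so
\[
\A(\nabla F_0)=r^{1-n}V(\om),\qquad V=e^{(p-n)b}\A(\om+\nabla b).
\]
By \eqref{sphere}, $V$ is orthogonal to all tangential gradients. Polar
coordinates therefore give, for $\varphi\in C_0^\infty(\Rn)$,
\[
\int\lan\A(\nabla F_0),\nabla\varphi\ran\,dx
=\int_{\Sn}\lan V,\om\ran\int_0^\infty\partial_r\varphi(r\om)\,dr\,d\om
=-\mu\,\varphi(0),
\]
where $\mu=\int\lan V,\om\ran\,d\om=\int\lan V,\om+\nabla b\ran\,d\om>0$. Take
$F=\mu^{-1/(p-1)}F_0$, plus a suitable constant if $p=n$. After multiplying
$\rho$ by a constant, $F$ has the form \eqref{Fform}. It is $C^1$ off the
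origin by Lemma~\ref{classical} (c). Homogeneity and Euler's identity
$\lan x,\nabla\rho\ran=\rho$ give $|\nabla F|\approx|x|^{\xi-1}$.

If $\tilde\rho$ belongs to a second solution and $\ell=\max\tilde\rho/\rho$,
then $\phi(\ell\rho)$ touches $\phi(\tilde\rho)$ from above. So
$\tilde\rho=\ell\rho$ by Lemma~\ref{linear} (b), and \eqref{Fnorm} forces the
two solutions to coincide.
\end{proof}

\section{$\A$-harmonic Green's function}\label{sec:G}

We begin with an \emph{exterior comparison principle}. Let $H$ be compact, and
let $u,v$ be $\A$-harmonic off $H$ and continuous up to $\partial H$, with
$u-F$ and $v-F$ bounded near infinity. Then
\begin{equation}\label{ext}
u\le v\ \text{ on }\partial H\quad\Longrightarrow\quad
u\le v\ \text{ in }\Rn\sem H.
\end{equation}
Indeed, $F\to\infty$ at infinity, so Lemma~\ref{classical} (a) applies to $u$
and $v+\ep(v-\inf v)$ in $B(0,r)\sem H$ for all large $r$. Now let $\ep\to0$.

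\begin{lemma}\label{green}
Every admissible set $E$ has a unique Green's function, and the limit $a(E)$
exists. If $p>n$, then $a(E)\le0$. The number $\RR(E)\ge0$ defined by
$\phi(\RR(E))=-a(E)$ satisfies
\begin{equation}\label{scale}
\RR(rE+z)=r\,\RR(E)\quad\text{for }r>0,\ z\in\Rn.
\end{equation}
\end{lemma}

Note that $\RR=\CA$ if $p=n$ and $\RR=\CA^{1/(p-n)}$ if $p>n$.

\begin{proof}
Uniqueness follows from \eqref{ext}. Since $\nabla F\to0$ at infinity, so does
$F(\cdot-z)-F$. Hence, if $G_E$ exists, then
\begin{equation}\label{Gscale}
G_{rE+z}(x)=r^\xi G_E\big((x-z)/r\big).
\end{equation}
If $p>n$, then $G_{\{z\}}=F(\cdot-z)$ and $a(\{z\})=0$. So for existence we may
assume that $0\in E$ and that $E$ has at least two points.

Choose a constant $s$ so that $F_*=F-s$ is negative on $E$. For $T\ge1$ let
$\Om_T=\{F_*<T\}$, and let $v_T$ be $T$ times the potential of $(E,\Om_T)$. By
\eqref{ringmono}, applied with the ring $(\{F_*\le0\},\Om_T)$, we have
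$v_T\ge F_*$ in $\Om_T$. For $T'>T$ it follows that $v_{T'}\ge T=v_T$ on
$\partial\Om_T$, and hence $v_{T'}\ge v_T$ in $\Om_T$. Let $M_T$ be the maximum
of $v_T$ on $\{F_*\le0\}$, and note that $M_1<1$. Two successive comparisons
give
\[
v_T\le F_*+M_T\ \text{ in }\{0\le F_*\le T\},\qquad
v_T\le(1+M_T)\,v_1\ \text{ in }\Om_1.
\]
The second inequality yields $M_T\le(1+M_T)M_1$, that is,
$M_T\le M:=M_1/(1-M_1)$. Therefore
\begin{equation}\label{Glimit}
G=\lim_{T\to\infty}v_T
\end{equation}
is positive and $\A$-harmonic off $E$. It satisfies $0\le G\le(1+M)v_1$ in
$\Om_1$, and $0\le G-F_*\le M$ where $F_*\ge0$. So $G$ is the Green's function
of $E$.

Let $k=G-F$ and, for large $r$, let $m(r)=\min_{|x|=r}k$. By \eqref{ext},
$k\ge m(r)$ for $|x|\ge r$. Thus $m$ is nondecreasing and has a finite limit.
For large $|x|$, the oscillation of $G$ on $B(x,|x|/2)$ is at most $C|x|^\xi$,
so $|\nabla G|+|\nabla F|\approx|x|^{\xi-1}$ by Lemmas~\ref{classical} (c) and
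\ref{fund}. Apply Lemma~\ref{linear} (b) to $G$ and $F+m(r)$ along a chain of
balls of radius $r/8$ centered on the sphere $|x|=2r$. We get
\[
\max_{|x|=2r}k-m(r)\le C\big(m(2r)-m(r)\big)\to0\quad\text{as }r\to\infty.
\]
So $a(E)$ exists. If $p>n$ and $z\in E$, then $G_E\le F(\cdot-z)$ by
\eqref{ext}, whence $a(E)\le0$. Finally, \eqref{Gscale} shows that $a(rE+z)$
equals $a(E)-\gamma\log r$ if $p=n$ and $r^\xi a(E)$ if $p>n$. This is
\eqref{scale}.
\end{proof}

\section{Proof of Theorem \ref{thmA}}

\subsection{A maximum principle for Minkowski sums}\label{sec:max}
The first part of the next lemma will give the inequality, and the last
sentence will give the equality case.

\begin{lemma}\label{contact}
Assume \eqref{Lip}. Let $u_1,u_2$ be continuous on $\Rn$, let $z=x_1+x_2$, and
let $w$ be $C^2$ near $z$ with $\eta=\nabla w(z)\ne0$. Suppose that
\[
w(y_1+y_2)\le\max\{u_1(y_1),u_2(y_2)\}
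\]
near $(x_1,x_2)$, with equality at $(x_1,x_2)$. Put $t=w(z)$, and suppose that
each $u_i$ is $\A$-harmonic near $\{u_i=t\}$. Then there are
$\theta_1,\theta_2>0$ with
\[
u_i(x_i)=t,\qquad\eta=\theta_i\nabla u_i(x_i),\qquad\LL w(z)\le0.
\]
If $\LL w(z)=0$, then $\Pi D^2w(z)=\theta_i^2\,\Pi D^2u_i(x_i)$ for $i=1,2$,
where $\Pi$ is the orthogonal projection onto $\eta^\perp$.
\end{lemma}

\begin{proof}
If $u_1(x_1)<t$, then varying $y_1$ alone shows that $w$ has a local maximum at
$z$, contrary to $\eta\ne0$. So $u_1(x_1)=t$, and likewise $u_2(x_2)=t$. From
now on derivatives of $w,u_1,u_2$ are taken at $z,x_1,x_2$ respectively. To
first order, the hypothesis says that the linear form $(\eta,\eta)$ on
$\Rn\times\Rn$ is at most the maximum of the forms $(\nabla u_1,0)$ and
$(0,\nabla u_2)$. By the separation theorem it is a convex combination of them.
That is, $\eta=\theta_i\nabla u_i$ with $\theta_i\ge0$ and
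$\theta_1+\theta_2=1$. Hence $\theta_i>0$ and $\nabla u_i\ne0$, so $u_i$ is
$C^2$ near $x_i$, and $\tr(\B(\eta)D^2u_i)=0$.

The function
\[
\Phi(y_1,y_2)=\theta_1u_1(y_1)+\theta_2u_2(y_2)-w(y_1+y_2)
\]
vanishes at $(x_1,x_2)$ together with its gradient. Near this point it is
nonnegative on the $C^2$ hypersurface $\{u_1(y_1)=u_2(y_2)\}$. So its Hessian
form $q$ is positive semidefinite on the tangent space
\[
Y=\{(v_1,v_2):\lan\nabla u_1,v_1\ran=\lan\nabla u_2,v_2\ran\}.
\]
For every $v\in\Rn$, the vector $\hat v=(\theta_1v,\theta_2v)$ lies in $Y$, and
\[
q(\hat v,\hat v)=\lan Sv,v\ran,\quad\text{where}\quad
S=\theta_1^3D^2u_1+\theta_2^3D^2u_2-D^2w.
\]
Thus $S\ge0$, and $\LL w(z)=-\tr(\B(\eta)S)\le0$.

If $\LL w(z)=0$, then $S=0$. By the Cauchy--Schwarz inequality for $q$, each
$\hat v$ is then $q$-orthogonal to all of $Y$. For $e\perp\eta$ we have
$(e,0)\in Y$, so
\[
0=q\big(\hat v,(e,0)\big)=\lan(\theta_1^2D^2u_1-D^2w)v,e\ran.
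\]
This is the last assertion for $i=1$, and $i=2$ is symmetric.
\end{proof}

\begin{proposition}\label{rings}
Let $u_1,u_2$ be the potentials of rings $(E_1,\Om_1)$, $(E_2,\Om_2)$, and let
$u$ be the potential of the ring $(E,\Om)=(E_1+E_2,\Om_1+\Om_2)$. Then
\begin{equation}\label{ringineq}
u(x_1+x_2)\le\max\{u_1(x_1),u_2(x_2)\}\quad\text{for all }x_1,x_2\in\Rn.
\end{equation}
\end{proposition}

\begin{proof}
First assume \eqref{Lip}, and suppose that \eqref{ringineq} fails somewhere by
more than $\delta>0$. For $0\le t<1$, the set $H_t=\{u_1\le t\}+\{u_2\le t\}$
is a compact starshaped subset of $\Om$, and $H_0=E$. Choose $\ep>0$ so small
that $u<\delta$ on $E+\bar B(0,\ep)$, that
$H_{1-\delta}+\bar B(0,\ep)\subset\Om$, and that
\[
m=\sup_{x_1,x_2\in\Rn,\ |\zeta|\le\ep}
\Big(u(x_1+x_2+\zeta)^{1+\ep}-\max\{u_1(x_1),u_2(x_2)\}\Big)>\delta.
\]
The expression is nonpositive unless $x_i\in\Om_i$ for both $i$, so the
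supremum is attained. At a maximum point put $\hat z=x_1+x_2+\zeta$ and
$t=\max_iu_i(x_i)$. Then $1\ge u(\hat z)>t+\delta$. By the choice of $\ep$, it
follows that $0<t<1-\delta$ and $\hat z\in\Om\sem E$.

The extra variable $\zeta$ serves to show that $\nabla u(\hat z)\ne0$. By
maximality, $u\le u(\hat z)$ in the connected open set $O=H_t+B(0,\ep)$. The
subset of $O$ where $u=u(\hat z)$ is relatively closed, is open by
Lemma~\ref{classical} (b), and misses $E\subset O$. So it is empty. Thus
$u<u(\hat z)$ in the ball $B(x_1+x_2,\ep)$, whose closure contains $\hat z$,
and Lemma~\ref{linear} (a) gives $\nabla u(\hat z)\ne0$.

Now Lemma~\ref{contact} applies to $w=u(\cdot+\zeta)^{1+\ep}-m$ and gives
$\LL w(x_1+x_2)\le0$. But $\LL u(\hat z)=0$, so
\[
\LL w(x_1+x_2)=\ep(1+\ep)\,u^{\ep-1}
\lan\B(\nabla u)\nabla u,\nabla u\ran\Big|_{\hat z}>0.
\]
This contradiction proves \eqref{ringineq} under \eqref{Lip}.

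For general $\A$, take a smooth nonnegative approximate identity $(\chi_j)$ on
$SO(n)$ and put
\[
\A^j(\eta)=\int_{SO(n)}Q^{T}\A(Q\eta)\,\chi_j(Q)\,dQ.
\]
Then $\A^j\in M_p(n\alpha)$ satisfies \eqref{mono} with the same $c_0$, and
$|\A^j(\eta)-\A(\eta)|\le\ep_j|\eta|^{p-1}$ with $\ep_j\to0$. Also $\A^j$ is
smooth off the origin, because
$\A^j(Pe_1)=P\int Q^T\A(Qe_1)\chi_j(QP^T)\,dQ$ is smooth in $P\in SO(n)$. Let
$u^j$ be the $\A^j$-potential of $(E,\Om)$. Testing both equations with
$u^j-u\in W_0^{1,p}(\Om\sem E)$ gives
\[
c_0\|\nabla(u^j-u)\|_p^p
\le\int\lan\A(\nabla u)-\A^j(\nabla u),\nabla(u^j-u)\ran\,dx
\le\ep_j\|\nabla u\|_p^{p-1}\|\nabla(u^j-u)\|_p.
\]
So $u^j\to u$ almost everywhere along a subsequence, and the same holds for the
other two rings. Hence \eqref{ringineq} holds for almost every $(x_1,x_2)$, and
by continuity for every $(x_1,x_2)$.
\end{proof}

\subsection{Proof of the Brunn--Minkowski inequality}
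We first apply Proposition~\ref{rings} to $F$ itself.

\begin{lemma}\label{Fconvex}
The set $K=\{\rho\le1\}$ is convex. Hence so are all sublevel sets of $F$.
\end{lemma}

\begin{proof}
Let $U=\{\rho<3\}$. The potential of $(K,U)$ is $v=\psi(\rho)$, where $\psi$ is
$(\phi-\phi(1))/(\phi(3)-\phi(1))$ truncated to $[0,1]$. Let $u$ be the
potential of $(K+K,U+U)$. Choose $x,y\in K$ maximizing $\ell=\rho(x+y)$. Then
$K+K\subset\ell K$ and $U+U\subset\ell U$, so $v(\cdot/\ell)\le u$ by
\eqref{ringmono}. At $z=2x+2y$, Proposition~\ref{rings} gives the opposite
inequality:
\[
u(z)\le\max\{v(2x),v(2y)\}\le\psi(2)=v(z/\ell).
\]
In the connected shell $\{\ell<\rho<3\ell\}$, the set where $u=v(\cdot/\ell)$
is therefore nonempty and relatively closed. At its points $0<u<1$, so it is
open by Lemma~\ref{linear} (b). Thus it is the whole shell, and $u=0$ on
$\{\rho=\ell\}$. This means that the starshaped set $K+K$ contains
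$\{\rho=\ell\}$, so $K+K=\ell K$. Comparing diameters gives $\ell=2$. A closed
set with $K+K=2K$ is convex.
\end{proof}

\begin{lemma}\label{pointwise}
Let $E_1,E_2$ be compact convex sets, each with at least two points. Let
$\la_1,\la_2>0$ have sum one, and put $E=\la_1E_1+\la_2E_2$. Then
\begin{align}
G_E(\la_1x_1+\la_2x_2)&\le\max\{G_{E_1}(x_1),G_{E_2}(x_2)\}
\quad\text{for all }x_1,x_2\in\Rn,\label{Gineq}\\
a(E)&\le\max\{a(E_1),a(E_2)\}.\label{aineq}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{Gscale} we may assume $0\in E_1\cap E_2$. Construct the three Green's
functions as in Lemma~\ref{green}, with the same sets $\Om_T$. By
Lemma~\ref{Fconvex}, $\la_1\Om_T+\la_2\Om_T=\Om_T$. Apply
Proposition~\ref{rings} to the rings $(\la_iE_i,\la_i\Om_T)$, multiply by $T$,
and let $T\to\infty$. By \eqref{Glimit} this gives \eqref{Gineq}. For
\eqref{aineq}, take $x_1=x_2=x$, subtract $F(x)$, and let $x\to\infty$.
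\end{proof}

\begin{lemma}\label{strict}
Let $E$ be a compact convex set with at least two points, and let $G=G_E$.
\begin{itemize}
\item[(a)] For $t>0$ the set $\{G\le t\}$ is convex, and
$a(\{G\le t\})=a(E)-t$.
\item[(b)] $\nabla G\ne0$ in $\Rn\sem E$.
\item[(c)] If $E'\subsetneq E$ is admissible, then $a(E')>a(E)$. In particular
$\RR(E)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Convexity is \eqref{Gineq} with $E_1=E_2=E$. The Green's function of
$\{G\le t\}$ is $(G-t)^+$.

(b) Let $G(x)=t>0$. The interior of $\{G\le t\}$ is connected and contains $E$,
so $G<t$ there by Lemma~\ref{classical} (b), as in the proof of
Proposition~\ref{rings}. Thus $x$ is a boundary point of this convex set. It
lies on the boundary of a ball in which $G>t$, and Lemma~\ref{linear} (a)
applies.

(c) By \eqref{ext}, $G_{E'}\ge G$. Some point of $\partial E$ lies outside
$E'$, and there the inequality is strict. By (b) and Lemma~\ref{linear} (b), it
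is strict throughout the connected set $\Rn\sem E$. So $G_{E'}\ge G+\delta$ on
a large sphere for some $\delta>0$, and by \eqref{ext} also outside it. Hence
$a(E')\ge a(E)+\delta$. If $p>n$, taking $E'$ to be a point gives $a(E)<0$,
that is, $\RR(E)>0$. If $p=n$, then $\RR(E)>0$ by definition.
\end{proof}

\begin{proof}[Proof of \eqref{BMn} and \eqref{BMp}]
Put $\la_1=\la$, $\la_2=1-\la$, and $E=\la_1E_1+\la_2E_2$. Both inequalities
say that
\[
\RR(E)\ge\sigma:=\la_1\RR(E_1)+\la_2\RR(E_2).
\]
If $\la\in\{0,1\}$, or if one of the sets is a point, this is an equality by
\eqref{scale}. Otherwise $\RR(E_i)>0$, and
\[
\frac E\sigma=\sum_{i=1}^2\frac{\la_i\RR(E_i)}\sigma\,\frac{E_i}{\RR(E_i)}.
\]
By \eqref{scale} we may therefore assume $\RR(E_1)=\RR(E_2)=1$. Then
$\RR(E)\ge1$ is \eqref{aineq}.
\end{proof}

\subsection{The case of equality}
Assume the hypotheses of the last part of Theorem~\ref{thmA}, and suppose that
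equality holds. The reduction just made only dilates $E_1$ and $E_2$, so we may
assume $a(E)=a(E_1)=a(E_2)$. Write $G=G_E$ and $u_i=G_{E_i}(\cdot/\la_i)$.

\medskip\noindent\textbf{Step 1: there is contact at every point.}
For $t>0$ let
\[
L=\{u_1\le t\}+\{u_2\le t\}=\la_1\{G_{E_1}\le t\}+\la_2\{G_{E_2}\le t\}.
\]
By \eqref{Gineq}, $L\subset\{G\le t\}$. By \eqref{aineq} and
Lemma~\ref{strict} (a), $a(L)\le a(E)-t=a(\{G\le t\})$. So $L=\{G\le t\}$ by
Lemma~\ref{strict} (c). Consequently each $z\notin E$ can be written as
$z=x_1(z)+x_2(z)$ with $u_i(x_i(z))\le G(z)$. In view of \eqref{Gineq} and
Lemma~\ref{strict} (b), Lemma~\ref{contact} applies with $w=G$. Since
$\LL G=0$, we obtain $\theta=\theta_1(z)>0$ such that, with $x=x_1(z)$,
\begin{equation}\label{jets}
G(z)=u_1(x),\qquad\nabla G(z)=\theta\nabla u_1(x),\qquad
\Pi D^2G(z)=\theta^2\,\Pi D^2u_1(x).
\end{equation}

\medskip\noindent\textbf{Step 2: a local homothety.}
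Consider the $C^1$ maps
\[
N=G\,\frac{\nabla G}{|\nabla G|}\ \text{ on }\{G>0\},\qquad
N_1=u_1\frac{\nabla u_1}{|\nabla u_1|}\ \text{ on }\{u_1>0\}.
\]
For $t>0$ and $\nu\in\Sn$, the fiber $N^{-1}(t\nu)$ is the face of the convex
body $\{G\le t\}$ with outer normal $\nu$. So $N$ maps onto $\Rn\sem\{0\}$ and
has convex fibers, and the same is true of $N_1$. With
$\nu=\nabla G/|\nabla G|$ we have
\[
DN\,v=\lan\nabla G,v\ran\,\nu+\frac G{|\nabla G|}\,\Pi D^2G\,v,
\]
and similarly for $N_1$. Hence \eqref{jets} gives
\begin{equation}\label{Nid}
N(z)=N_1(x_1(z)),\qquad DN(z)=\theta_1(z)\,DN_1(x_1(z))
\quad\text{for all }z\notin E.
\end{equation}

Since $N$ is onto, Sard's theorem provides a point $z_0$ at which $DN$ is
invertible. By \eqref{Nid}, $N_1$ maps a neighborhood $W$ of $x_1(z_0)$
diffeomorphically onto a neighborhood of $N(z_0)$. A fiber of $N_1$ that meets
$W$ is convex and has an isolated point, so it is a single point. Therefore
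$x_1=(N_1|_W)^{-1}\circ N$ on a small cube about $z_0$. There $x_1$ is $C^1$,
and \eqref{Nid} gives
\[
Dx_1(z)=\theta_1(z)\,I.
\]
The off-diagonal entries vanish, so the $j$th component of $x_1$ depends only
on $z_j$. The diagonal entries then show that $\theta_1$ depends only on $z_j$,
for each $j$. As $n\ge2$, $\theta_1$ is a constant $\theta>0$. Thus
$x_1(z)=\theta z+z_*$ for some $z_*\in\Rn$. By \eqref{jets}, $G$ agrees on the
cube with
\[
\tilde G(z)=u_1(\theta z+z_*).
\]

\medskip\noindent\textbf{Step 3: continuation.}
The zero set $\tilde E$ of $\tilde G$ is homothetic to $E_1$. Off $\tilde E$,
the function $\tilde G$ is $\A$-harmonic and has no critical points. Let $O$ be
the set of points of $\Rn\sem E$ near which $G\equiv\tilde G$. It is open and
nonempty. If $y\in\bar O\sem E$, then $\tilde G(y)=G(y)>0$, so
Lemma~\ref{linear} (c) applies in a ball about $y$ and gives $y\in O$. By
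connectedness, $G=\tilde G$ in $\Rn\sem E$. It follows that
$\partial E\subset\tilde E\subset E$, and so $\tilde E=E$ by convexity.

Thus $E_1$ is homothetic to $E$. By symmetry so is $E_2$, and
Theorem~\ref{thmA} is proved.\qed

\end{document}
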